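\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PoM}{\mathcal{P}^1\mathcal{M}}
\newcommand{\QoM}{\mathcal{Q}^1\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\bfl}{\boldsymbol\ell}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\ent}{\mathfrak{h}}
\newcommand{\hmu}{\widehat{\mu}}
\DeclareMathOperator{\Mirz}{Mirz}
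\DeclareMathOperator{\WP}{WP}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On twist tori and Lagrangian rulings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calderon and Farre proved that expanding twist tori in the moduli space of hyperbolic surfaces equidistribute along a set of times of full density, and determined the limits. We give a proof that uses neither the measure classification of Eskin--Mirzakhani nor any theory of orbit closures. These are replaced by two short entropy estimates and the minimum principle for harmonic functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a closed, oriented surface $S$ of genus $g\ge2$ and a \textbf{pants decomposition} $\gamma=\gamma_1\cup\dots\cup\gamma_{3g-3}$. Prescribing the lengths $\bfl=(\ell_i)$ of these curves and letting the Fenchel--Nielsen twists vary sweeps out a \textbf{twist torus} in the moduli space $\M_g$. Mirzakhani conjectured that when the $\ell_i$ are equal and tend to infinity, the uniform measures on these tori converge to $B(X)\,d\vol_{\WP}(X)/b_g$ \cite[Problem 13.2]{Wtour}. Here $B(X)$ is the Thurston measure of the set of laminations of length at most $1$ on $X$, and $b_g$ is its Weil--Petersson integral.

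The proposed limit is the projection of the normalized \textbf{Mirzakhani measure} $\mu_{\Mirz}/b_g$ on the bundle $\PoM_g$ of unit length measured laminations. The tori lift to this bundle too. Given weights $\bfh=(h_i)$ with $\bfl\cdot\bfh=1$, write $\mu_\gamma(\bfl,\bfh)$ for the law of $(X,\sum h_i\gamma_i)$ when $X$ has lengths $\bfl$ and twists uniformly distributed in $\prod\RR/\ell_i\mathbb Z$.

Let $\nabla=\nabla_\gamma(\bfl)$ count the pairs of pants in which one cuff is exactly as long as the other two together. Let $\cO:\PoM_g\to\QoM_g$ be the conjugacy from the earthquake flow to the horocycle flow on unit area quadratic differentials (\S\ref{subsec:conj}). The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[Calderon--Farre {\cite[Theorem 1.2]{CF3}}]\label{mainthm}
Let $\gamma$ be a pants decomposition and let $\bfl,\bfh\in\RR_{>0}^{3g-3}$ satisfy $\bfl\cdot\bfh=1$. Then for some $Z\subset\RR$ of zero density,
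\[\lim_{\substack{t\to\infty\\ t\notin Z}}\mu_\gamma(e^t\bfl,e^{-t}\bfh)=\mu_\infty:=\cO^*\nu_\cQ,\]
where $\nu_\cQ$ is the Masur--Smillie--Veech probability measure on a component $\cQ$ of a stratum with $4g-4-2\nabla$ simple and $\nabla$ double zeros. The measure $\mu_\infty$ is invariant under the earthquake flow, and
\begin{enumerate}
\item it equals $\mu_{\Mirz}/b_g$ when $\nabla=0$;
\item it is singular to $\mu_{\Mirz}$ when $\nabla>0$.
\end{enumerate}
In particular, Mirzakhani's conjecture holds along the lengths $e^t$ with $t\notin Z$.
\end{theorem}

The proof in \cite{CF3} first moves the tori into a stratum by $\cO$. There, the theorems of Eskin--Mirzakhani \cite{EM} and Eskin--Mirzakhani--Mohammadi \cite{EMM} show that their time averages converge to the affine measure on an orbit closure. Wright's theory of cylinder deformations \cite{Wcyl}, which rests on \cite{AEM}, then identifies that orbit closure. We keep the passage to the stratum but use no result of these four papers.

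In period coordinates, a flat twist torus is a translate of a Lagrangian subspace. Being a superposition of Lebesgue measures on such translates is a closed condition, so it passes to every limit of the time averages. We show that it already determines the limit. See \S\ref{subsec:periods} and Definition \ref{def:ruled} for the terminology.

\begin{theorem}\label{thm:rigid}
Let $\hmu$ be a ruled probability measure on the set of pairs $(x,L)$, where $x$ is a unit area differential in a given stratum component and $L$ is a Lagrangian containing $\Im x$. If $\hmu$ is invariant under the Teichm\"uller geodesic flow, then the law of $x$ is the Masur--Smillie--Veech measure.
\end{theorem}

The idea is as follows. Let $V$ be the span of $\Re x$ and of all the Lagrangians that occur along a piece of the stable leaf of $x$. Collapsing stable leaves superimposes these Lagrangians, and so produces a measure of dimension at least $\dim V$. A covering argument then shows that the entropy is at least $\dim V$. On the other hand, the stable conditional measures are confined to $V$, so the entropy is at most $\dim V$. Equality makes the measure Lebesgue along $V$, and the minimum principle, applied to the period matrix, forces $V$ to be everything.

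Beyond textbook ergodic theory and Teichm\"uller theory, we quote Forni's spectral gap, Minsky--Weiss nondivergence, and the properties of $\cO$. All are stated in \S\ref{sec:background}. The properties of $\cO$ come from \cite{Mirz,CF1,CF2} and are external inputs to \cite{CF3} as well. We use them only to translate between hyperbolic and flat surfaces.

\subsection{Context: rigidity and entropy}
Chaika and Khalil \cite{CK} obtain density and full support results at all large times for certain flat twist tori through Veech surfaces. Solan \cite{Solan} has announced a proof of a conjecture of Forni which would remove the set $Z$. Both works build on \cite{EM,EMM}. Our argument does not remove $Z$.

Several of our steps adapt known ideas. Proposition \ref{prop:upper} is the entropy inequality of Ledrappier--Strelcyn, Ledrappier--Young, and Margulis--Tomanov \cite{LS,LY,MT}. Eskin and Mirzakhani also obtain $\SL_2\RR$-invariance by playing such an inequality against a lower bound for entropy \cite[\S13]{EM}. Their lower bound comes from the exponential drift argument, which occupies most of their paper. The new point here is Proposition \ref{prop:lower}: in the presence of a Lagrangian ruling, a dimension count suffices.

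That count uses the tangent space of a measure introduced in \cite{BBS}. For results like Lemma \ref{lem:dim}, see \cite{FM,DR,AR}. Proposition \ref{prop:VH} is a simple relative of the symplecticity theorem of \cite{AEM}, and the link between Lagrangian families of cylinders and Lyapunov exponents goes back to Forni \cite{F1,F2}. The argument in \S\ref{subsec:mainproof} that removes the time average is also due to Forni \cite{F3}. We prove each of these steps in the form we need.

\section{Flows on strata}\label{sec:background}

This section fixes notation and states the results that we quote.

\subsection{Period coordinates}\label{subsec:periods}
Let $\cQ$ be a component of a stratum of holomorphic quadratic differentials. Let $H$ be the anti-invariant real cohomology of the holonomy double cover, relative to the zeros. For squares of abelian differentials, use the relative cohomology of $S$ itself.

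Choosing a square root of the differential and a level $3$ structure on the surface that carries it gives a connected finite cover $\cN$ of $\cQ$ which is a manifold. We work on this cover, in particular in Theorem \ref{thm:rigid}. Its unit area locus is $\cN^1$, with Masur--Smillie--Veech probability measure $\nu$.

The space $H$ is the fiber of a flat bundle over $\cN$. We identify fibers within a chart, and along orbits, by parallel transport. \textbf{Period coordinates} write points of $\cN$ as $x=\eta+i\lambda\in H_\CC$, and $\eta,\lambda$ always denote the real and imaginary parts of $x$. Transition maps are linear and preserve a lattice in $H$ and the intersection form $\omega$, which we scale so that $x$ has area $\omega(\eta,\lambda)$. The kernel $H_0$ of $\omega$ consists of the purely relative classes and has finite monodromy.

We write $\perp$ for the $\omega$-complement and call $L\subset H$ \textbf{Lagrangian} if $L=L^\perp$. Equivalently, $L$ is isotropic and $2\dim L=\dim H+\dim H_0$. The action of $\SL_2\RR$ includes the flows
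\[g_tx=e^t\eta+ie^{-t}\lambda,\qquad u_sx=x+s\lambda,\qquad \bar u_sx=x+is\eta,\qquad r_\theta x=e^{i\theta}x.\]
The tangent space to $\cN^1$ is the direct sum of $\lambda^\perp$, $i\eta^\perp$, and the direction of $g_t$.

\subsection{The geodesic and horocycle flows}
The formula $\|v\|_x=\sup_c|v(c)|/|x(c)|$, with $c$ ranging over saddle connections, defines a continuous family of norms on $H_\CC$ \cite[\S2.2]{AGY}. Directly from the definition,
\begin{equation}\label{eqn:AGY}
\|v\|_{g_tx}\le e^{|t|}\|v\|_x.
\end{equation}
Thus for $t\ge0$, the map $g_t$ does not lengthen paths with constant real part. Also, Oseledets' theorem applies to parallel transport on $H$. The classes $\lambda$ and $\eta$ have the extreme exponents $1$ and $-1$, with invariant complements $\eta^\perp$ and $\lambda^\perp$.

\begin{theorem}[Forni {\cite[\S2]{F1}}]\label{thm:gap}
For every ergodic $g_t$-invariant probability measure, the exponents $\pm1$ are simple. Hence at almost every point, the derivative of $g_t$ contracts $i\eta^\perp$ exponentially as $t\to+\infty$, and contracts $\lambda^\perp$ exponentially as $t\to-\infty$.
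\end{theorem}

The horocycle flow $u_s$ is ergodic for $\nu_\cQ$, by \cite{Masur,Veech} and the Mautner phenomenon. It also satisfies the following nondivergence estimate.

\begin{theorem}[Minsky--Weiss {\cite[Theorem 6.3]{MW}}]\label{thm:MW}
There are $C,\alpha,\rho_0>0$, depending only on $g$, with the following property. Let $q\in\QoM_g$, let $I$ be an interval, and let $0<\rho\le\rho_0$. Suppose each saddle connection has length at least $\rho$ on $u_sq$ for some $s\in I$. Then for all $\epsilon>0$, the proportion of $s\in I$ for which $u_sq$ has a saddle connection shorter than $\epsilon$ is at most $C(\epsilon/\rho)^\alpha$.
\end{theorem}

\subsection{The period matrix}\label{subsec:matrix}
Given a Lagrangian $L$, take symplectic coordinates $(a,b)\in\RR^n\times\RR^n$ on $H/H_0$ in which $L=\{a=0\}$. Then $a$ identifies $H/L$ with $\RR^n$. By Riemann's bilinear relations, the classes of the (anti-invariant) holomorphic one-forms at $x$ form a graph $b=\Pi_xa$, where $\Pi_x$ is symmetric and $Y_x=\Im\Pi_x$ is positive definite. The matrix $\Pi_x$ is a holomorphic function of the underlying Riemann surface, hence of $x$. Since $x$ is itself the class of a holomorphic form,
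\begin{equation}\label{eqn:taut}
b(x)=\Pi_x\,a(x).
\end{equation}

As a quadratic form on $H/L$, the matrix $Y_x$ is the quotient of the Hodge inner product. For a subspace $V\supset L$, the quotient Hodge form on $H/V$ is therefore
\begin{equation}\label{eqn:Q}
Q_x([a])=\min\{Y_x(a'):a'\in a+V/L\}.
\end{equation}
It is smooth in $(x,V)$ and does not depend on the choice of $L\subset V$.

\subsection{The conjugacy}\label{subsec:conj}
The map $\cO$ sends a hyperbolic surface with a measured lamination to a quadratic differential. Its horizontal foliation is equivalent to the lamination. Its vertical foliation is the \textbf{orthogeodesic foliation}, formed by the fibers of closest point projection to the lamination and measured by length along the lamination.

\begin{theorem}[\cite{Mirz,CF1,CF2}]\label{thm:O}
The map $\cO:\PoM_g\to\QoM_g$ is a Borel isomorphism, and the following hold.
\begin{enumerate}
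\item It conjugates the earthquake flow to $u_s$, and takes $\mu_{\Mirz}/b_g$ to the Masur--Smillie--Veech measure of the principal stratum.
\item \cite[Theorem B]{CF2} Suppose probability measures $\nu_n$ on a stratum of $\QoM_g$ converge to a probability measure $\nu_\infty$ on that stratum. If $\nu_\infty$-almost no differential has a horizontal saddle connection, then $\cO^*\nu_n\to\cO^*\nu_\infty$.
\end{enumerate}
\end{theorem}

\section{Ruled measures}\label{sec:ruled}

In this section we define rulings and relate them to Lyapunov exponents and to dimension.

\subsection{Rulings and exponents}
Let $\Gr$ be the bundle of pairs $(x,W)$ with $x\in\cN^1$ and $W$ a real subspace of $H_\CC$. Its fibers are compact, and $\SL_2\RR$ acts on it by the derivative. In a convex period chart $O$, the \textbf{plaque} of $(x,W)$ is $((x+W)\cap O)\times\{W\}$.

\begin{definition}\label{def:ruled}
A finite measure $\hmu$ on $\Gr$ is \textbf{ruled} if, over every convex chart, it is an integral of Lebesgue measures on plaques. A measure on $\cN^1$ is \textbf{ruled by} a measurable family $W(x)$ if the law of $(x,W(x))$ is ruled.
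\end{definition}

Conditioning on $W$ shows that $\hmu$ is ruled exactly when, in every chart,
\begin{equation}\label{eqn:ruled}
\int\partial_{w(W)}\phi(x)\,d\hmu(x,W)=0
\end{equation}
for all $\phi\in C_c^\infty(O)$ and all continuous choices of a vector $w(W)\in W$. So being ruled is a local property, preserved by averages, weak-$*$ limits, and the action of $\SL_2\RR$.

From here through \S\ref{sec:identify}, let $\hmu$ be as in Theorem \ref{thm:rigid} and let $\mu$ be its projection to $\cN^1$. The vector field $\lambda$ is tangent to each plaque and constant along it, so $\hmu$ is $u_s$-invariant.

\begin{lemma}\label{lem:erg}
Almost every $g_t$-ergodic component of $\hmu$ is ruled.
\end{lemma}

\begin{proof}
This is Hopf's argument. Let $(x,L)$ and $(x+v,L)$ be typical points of one plaque. Since $v\in L\subset\lambda^\perp$, Theorem \ref{thm:gap} shows that the derivative of $g_{-t}$ contracts $v$ at both points. So the values of any $f\in C_c(\Gr)$ along the two backward orbits are asymptotic, and the points lie in the same ergodic component. The restriction of $\hmu$ to any invariant set therefore satisfies \eqref{eqn:ruled}. Hence each such identity holds for almost every component, and countably many of them imply the rest.
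\end{proof}

We may thus assume that $\hmu$ is ergodic.

\begin{lemma}\label{lem:signs}
The Lyapunov exponents of $\hmu$ are nonpositive on $H/L$ and nonnegative on $L$. If those on $L$ sum to $\Lambda$, then those on $H/L$ sum to $-\Lambda$.
\end{lemma}

\begin{proof}
We have $g_tu_sx=e^t(\eta+z\lambda)$ with $z=s+ie^{-2t}$. The function $z\mapsto\tr Y_{\eta+z\lambda}$ is positive and harmonic on the upper half-plane. By Fatou's theorem, $Y_{g_tu_sx}$ stays bounded as $t\to\infty$ for almost every $s$. As $\hmu$ is $u_s$-invariant, $Y_{g_tx}$ stays bounded for almost every $(x,L)$. Exponents can be computed along returns to a compact set, where all continuous norms are comparable, so those on $H/L$ are nonpositive. Finally, $L/H_0$ is dual to $H/L$, and the exponents on $H_0$ vanish.
\end{proof}

\subsection{Tangent spaces and dimension}
Fix a Euclidean norm on $H$, with open balls $D(\eta,\rho)$, and let $m$ be a finite measure on a ball $O^+\subset H$. A bounded Borel vector field $v$ is \textbf{divergence free} if $\int\partial_v\phi\,dm=0$ for all $\phi\in C_c^\infty(O^+)$. Choose countably many such fields whose pointwise span $\cT(\eta)$ maximizes $\int\dim\cT\,dm$. By maximality, every divergence free field lies in $\cT$ almost everywhere. We call $\cT$ the \textbf{tangent space} of $m$.

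\begin{lemma}\label{lem:dim}
For $m$-almost every $\eta$,
\[\liminf_{\rho\to0}\frac{\log m(D(\eta,\rho))}{\log\rho}\ge\dim\cT(\eta).\]
\end{lemma}

\begin{proof}
Let $\eta$ be a Lebesgue point, with respect to $m$, of all the chosen fields, and set $k=\dim\cT(\eta)$. Fix a large $R$ and a smooth $\phi$ with $1_{D(0,1)}\le\phi\le1_{D(0,2)}$. Given $w\in\cT(\eta)$ with $|w|\le R-2$, take a linear combination $v$ of the chosen fields with $v(\eta)=w$. Since $v$ is divergence free,
\[\frac{d}{ds}\int\phi\Big(\frac{y-\eta}{\rho}-sw\Big)dm(y)
=\int d\phi\Big(\frac{y-\eta}{\rho}-sw\Big)\big(v(y)-w\big)\,dm(y).\]
The right side is $o\big(m(D(\eta,R\rho))\big)$ as $\rho\to0$, uniformly for $s\in[0,1]$. Integrating in $s$ gives
\[m(D(\eta+\rho w,2\rho))\ge m(D(\eta,\rho))-o\big(m(D(\eta,R\rho))\big).\]
There are $cR^k$ choices of $w$ for which the balls on the left are disjoint, with $c>0$ independent of $R$. Summing over them yields $2m(D(\eta,R\rho))\ge cR^km(D(\eta,\rho))$ for all small $\rho$. By iteration, the lower limit is at least $k-\log(2/c)/\log R$. Now let $R\to\infty$.
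\end{proof}

We apply this to the real parts of $\mu$. Fix $x_0=\eta_0+i\lambda_0$ in the support of $\mu$, a small ball $O^+$ about $\eta_0$, and a narrow open cone $O^-$ about $\lambda_0$. Then
\[\cB=\{\eta+i\lambda:\eta\in O^+,\ \lambda\in O^-,\ \omega(\eta,\lambda)=1\}\]
is a small neighborhood of $x_0$ in $\cN^1$. From now on, $m=\Re_*(\mu|_\cB)$.

\begin{lemma}\label{lem:tangent}
Consider any ruled measure which projects to $\mu$ and whose subspaces $W$ lie in $H$. Then $W+\RR\eta\subset\cT(\eta)$ for almost every $(x,W)$ over $\cB$.
\end{lemma}

\begin{proof}
The condition $\lambda\in O^-$ is preserved by $g_t$ and by real translations. Invariance of $\mu$ under $g_t$ thus shows that the radial field $v(\eta)=\eta$ is divergence free. Likewise, the law of $(\eta,W)$ is an integral of Lebesgue measures on the sets $((\eta+W)\cap O^+)\times\{W\}$. So for each continuous choice $w(W)\in W$, the conditional expectation $\mathbb E[w(W)\mid\eta]$ is divergence free.

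By separability, for almost every $\eta$ all of these expectations lie in $\cT(\eta)$. Concentrating $w$ near a single subspace shows that $\cT(\eta)$ contains every $W$ in the support of the conditional law.
\end{proof}

\section{Two bounds on entropy}\label{sec:entropy}

We now construct the subspace $V$ described in the introduction and show that the entropy of $\mu$ equals its dimension.

\subsection{A cross-section}
The sets
\[\Sigma_r=\{x\in\cB:\ |x-x_0|<r,\ \omega(\eta,\lambda_0)=1\}\]
are transverse to $g_t$. Fix $r_0,\delta>0$ so that $g_{[-\delta,\delta]}\Sigma_{r_0}$ is relatively compact in $\cB$. Then $\mu$ induces a finite measure $\sigma$ on $\Sigma_{r_0}$, invariant under the first return map. By Fubini's theorem, we can choose $r<r_0$ such that
\begin{equation}\label{eqn:BC}
\sum_{j\ge1}\sigma\big\{x:\big||x-x_0|-r\big|<j^{-2}\big\}<\infty.
\end{equation}
Set $\Sigma=\Sigma_r$ and $F=g_{(-\delta,\delta)}\Sigma$, and normalize so that $\sigma(\Sigma)=1$. In the same way, $\hmu$ induces a measure on pairs $(x,L)$ over $\Sigma$.

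The first return map of $\Sigma$ is ergodic and has the form
\[T(\eta+i\lambda)=e^{\tau}A\eta+ie^{-\tau}A\lambda.\]
Here $A=A(x)$ is the monodromy, an integer matrix, and the return time $\tau$ has finite mean $\bar\tau$. Since $e^{-\tau}=\omega(A\eta,\lambda_0)$, the pair $(A,\eta)$ determines $\tau$. Put $A_j=A\circ T^j$ and
\[\xi(x)=\{y\in\Sigma:\ \Re y=\Re x\text{ and }A_j(y)=A_j(x)\text{ for all }j\ge0\}.\]
These sets partition the points that return infinitely often. The map $T$ is affine on each of them, and
\begin{equation}\label{eqn:markov}
T\xi(T^{-1}x)=\{y\in\xi(x):A_{-1}(y)=A_{-1}(x)\}.
\end{equation}

\begin{lemma}\label{lem:nbhd}
For almost every $x\in\Sigma$, the set $\xi(x)$ is a neighborhood of $x$ in $x+i\eta^\perp$.
\end{lemma}

\begin{proof}
By \eqref{eqn:BC} and Borel--Cantelli, the $j$th visit of $x$ to $\Sigma_{r_0}$ is at distance at least $c(x)j^{-2}$ from the sphere $|y-x_0|=r$, for some $c(x)>0$. Let $v\in\eta^\perp$ be small. By \eqref{eqn:AGY}, the segment $g_t[x,x+iv]$ is short for all $t\ge0$. So whenever either endpoint lies in $\Sigma$, the whole segment lies in $\Sigma_{r_0}$.

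If this is the $j$th visit of $x$ to $\Sigma_{r_0}$, then $t\ge\delta(j-1)$. By Theorem \ref{thm:gap}, the segment then has length at most $C(x)e^{-\epsilon j}|v|$ for some $\epsilon>0$. For $v$ small enough this is less than $c(x)j^{-2}$ for every $j$, so the segment lies in $\Sigma$. Hence $x$ and $x+iv$ return at the same times and with the same monodromies.
\end{proof}

By \eqref{eqn:AGY} we have $\|A^{\pm1}\|\le Ce^\tau$, so $\log\|A\|$ is integrable. The number of integer matrices of norm at most $R$ is polynomial in $R$, so the random variable $A$ has finite entropy. Define $\ent$ so that $\bar\tau\ent$ is the entropy of the stationary process $(A_j)$.

By Theorem \ref{thm:gap}, the sequence $(A_j)_{j\ge0}$ almost surely determines the line $\RR\eta$ as its most contracted direction. It therefore determines $\eta$ and $\xi(x)$. Consequently
\begin{equation}\label{eqn:entropy}
\bar\tau\ent=-\int_\Sigma\log p\,d\sigma,
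\end{equation}
where $p(x)$ is the conditional probability, given $\xi(x)$, of the set \eqref{eqn:markov}.

\begin{definition}
Let $V(x)$ be the span of $\eta$ and of all $L$ in the support of the conditional law of $L$ given $\xi(x)$. Equivalently, $V$ is the smallest measurable family which is constant on the sets $\xi(x)$ and contains $L+\RR\eta$ almost surely.
\end{definition}

The family $A(x)^{-1}V(Tx)$ also has these two properties, so $A(x)V(x)\subset V(Tx)$. By ergodicity, $d=\dim V$ is constant and the inclusion is an equality. Thus $V$ extends to a $g_t$-invariant family, defined $\mu$-almost everywhere. It contains $\eta$, $\lambda$, and a Lagrangian.

By Lemma \ref{lem:tangent}, for almost every $|s|<\delta$ the family $x\mapsto\cT(e^s\eta)$ on $\Sigma$ has the two properties as well. Therefore
\begin{equation}\label{eqn:VT}
V(x)\subset\cT(\eta)\quad\text{for $\mu$-almost every }x\in F.
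\end{equation}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
For $\mu$-almost every $x\in F$, we have $\dim\cT(\eta)\le\ent$.
\end{proposition}

\begin{proof}
Suppose $\dim\cT(\eta)=k$ on a subset of $F$ of positive measure. Extend the $A_j$ to $F$ along its flow lines. For $N\ge1$, set $t=N\bar\tau$ and $M=A_{N-1}\cdots A_0$. By Egorov's theorem, there is a set $G$ of pairs $(x,L)$ over $F$, with $\hmu(G)>0$, on which the following hold uniformly as $N\to\infty$.
\begin{enumerate}
\item[(a)] The matrix $M$ takes at most $e^{\ent t+o(t)}$ values (Shannon--McMillan--Breiman).
\item[(b)] We have $|M\eta|<\rho$, for a number $\rho=\rho_N=e^{-t+o(t)}$ (Birkhoff, applied to $\tau$).
\item[(c)] The Jacobian of $M|_L$ is $e^{\Lambda t+o(t)}$. So is the product of those singular values of $M^{-1}$ that exceed $1$ (Oseledets and Lemma \ref{lem:signs}).
\item[(d)] We have $m(D(\eta,2\rho))\le e^{-kt+o(t)}$ (Lemma \ref{lem:dim}).
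\end{enumerate}

Fix a value of $M$, and let $G_M$ be the part of $G$ where it is taken. By (b), the real parts occurring in $G_M$ lie in the ellipsoid $E=M^{-1}D(0,\rho)$. By (c), they can be covered by $e^{\Lambda t+o(t)}$ balls $D(\eta_j,\rho)$ whose centers are among these real parts.

Let $L$ occur in $G_M$. By (c), every translate of $L$ meets $E$ in volume at most $\rho^{\dim L}e^{-\Lambda t+o(t)}$. A translate that meets $D(\eta_j,\rho)$ meets $D(\eta_j,2\rho)$ in volume at least $c\rho^{\dim L}$. Over $\cB$, the law of $(\eta,L)$ is an integral of Lebesgue measures on translates of $L$. Hence
\[\hmu\{(x,L)\in G_M:\eta\in D(\eta_j,\rho)\}\le e^{-\Lambda t+o(t)}\,m(D(\eta_j,2\rho)).\]
Summing over $j$ and $M$, and using (a) and (d), we obtain
\[0<\hmu(G)\le e^{\ent t}\cdot e^{\Lambda t}\cdot e^{-\Lambda t}\cdot e^{-kt}\cdot e^{o(t)}.\]
Thus $k\le\ent$.
\end{proof}

\subsection{The upper bound}

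\begin{proposition}\label{prop:upper}
We have $\ent\le d$. If equality holds, then $\mu$ is ruled by $W=i(V\cap\eta^\perp)$.
\end{proposition}

\begin{proof}
Since $\lambda\in V$, the affine space
\[x+W(x)=\{\eta+i\lambda':\lambda'\in V(x),\ \omega(\eta,\lambda')=1\}\]
depends only on $\xi(x)$. So $\cP(x)=\xi(x)\cap(x+W(x))$ carries the conditional measure of $\sigma$ on $\xi(x)$. Its volume $J(x)$ is finite, and is positive by Lemma \ref{lem:nbhd}.

Let $p'(x)$ be the fraction of this volume occupied by $T\cP(T^{-1}x)$. By \eqref{eqn:markov}, different values of $A_{-1}$ give disjoint subsets of $\cP(x)$, whose fractions sum to at most $1$. Thus $\int p'/p\,d\sigma\le1$. Moreover,
\[0\le-\log p'(Tx)=-\log\big|\det(e^{-\tau}A|_{V\cap\eta^\perp})\big|+\log J(Tx)-\log J(x).\]
A coboundary that is bounded below by an integrable function has integral zero, by the ergodic theorem and recurrence. Let $\chi_1,\dots,\chi_d$ be the exponents on $V=\RR\lambda\oplus(V\cap\eta^\perp)$, where $\chi_1=1$ belongs to $\lambda$. Then
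\[-\frac1{\bar\tau}\int\log p'\,d\sigma=\sum_{j=2}^d(1-\chi_j)=d-\sum_{j=1}^d\chi_j\le d.\]
The inequality follows from Lemma \ref{lem:signs}: the exponents on $H$ sum to zero, and those on $H/V$, a quotient of $H/L$, are nonpositive. Combining this with \eqref{eqn:entropy},
\[\bar\tau(\ent-d)\le\int\log\frac{p'}{p}\,d\sigma\le\int\Big(\frac{p'}{p}-1\Big)d\sigma\le0.\]

Suppose that $\ent=d$, so that $p=p'$ almost everywhere. Multiplying along backward orbits, we see that the conditional measure and the normalized volume of $\cP(x)$ agree on $T^N\cP(T^{-N}x)$, for all $N$ and almost all $x$. These sets shrink to $x$ by Theorem \ref{thm:gap}, so the two measures are equal.

Define $\cP(g_sx)=g_s\cP(x)$ for $0\le s<\tau(x)$. Then $\mu$ is an integral of Lebesgue measures on the pieces of the partition $\cP$. By invariance, the same is true of $g_{-t}\cP$ for every $t$. Given a small convex chart $O$, let $O_t$ consist of those $x$ whose entire plaque $(x+W(x))\cap O$ lies in $g_{-t}\cP(g_tx)$. Then $\mu|_{O_t}$ is an integral of Lebesgue measures on plaques.

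The set $\cP(g_tx)$ contains a ball about $g_tx$ in the direction of $W$, whose radius is positive and has a law independent of $t$. Since $g_t$ contracts $W(x)$, it follows that $\mu(O\setminus O_t)\to0$. Passing to the limit gives \eqref{eqn:ruled}.
\end{proof}

\section{Identifying the measure}\label{sec:identify}

In this section we finish the proof of Theorem \ref{thm:rigid}. The inclusion \eqref{eqn:VT} and the two propositions give
\[d\le\dim\cT(\eta)\le\ent\le d\]
almost everywhere on $F$. So $V=\cT$ there, and $\mu$ is ruled by $i(V\cap\eta^\perp)$. Let $\mu_V$ be the law of $(x,V(x))$. The group $\SL_2\RR$ acts on such pairs by parallel transport of $V$.

\begin{lemma}\label{lem:SL2}
The measure $\mu_V$ is $\SL_2\RR$-invariant, and $\mu$ is also ruled by $V\cap\lambda^\perp$.
\end{lemma}

\begin{proof}
The vector field $i\eta$ is tangent to the plaques of $i(V\cap\eta^\perp)$, and both it and $V$ are constant along them. So $\mu_V$ is $\bar u_s$-invariant. Since $\mu$ is also $u_s$-invariant, $\mu$ is $\SL_2\RR$-invariant.

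Put $V'(x)=V(r_{\pi/2}x)$. Rotating the ruling by $-\pi/2$ shows that $\mu$ is ruled by $V'\cap\lambda^\perp$. By Lemma \ref{lem:tangent}, almost everywhere on $F$ we have
\[V'=(V'\cap\lambda^\perp)+\RR\eta\subset\cT=V.\]
The dimensions agree and both families are $g_t$-invariant, so $V'=V$ almost everywhere by ergodicity. Thus $\mu_V$ is invariant under $r_{\pi/2}$ and the $\bar u_s$, which together generate $\SL_2\RR$.
\end{proof}

\begin{proposition}\label{prop:VH}
We have $V=H$ almost everywhere.
\end{proposition}

\begin{proof}
Suppose that $k=\dim H/V>0$, and let $\cS$ be the support of $\mu_V$. We show that the form $Q$ from \eqref{eqn:Q} is locally constant on $V_\CC$, and that this contradicts \eqref{eqn:taut}.

\smallskip\noindent\emph{Step 1: $Q$ is constant along the flow.}
By \eqref{eqn:Q}, each $Q([a])$ is a minimum of harmonic functions on a Teichm\"uller disk, hence is superharmonic there. As $\theta$ varies, the points $g_tr_\theta x$ trace a circle centered at $x$ in its disk, and $Q_{r_\theta x}=Q_x$. The mean value inequality and rotation invariance give
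\[\int\tr(Q_x^{-1}Q_{g_tx})\,d\mu_V\le k\quad\text{for all }t\in\RR.\]
Replacing $t$ by $-t$ and $x$ by $g_tx$ gives the same bound for the inverse matrix. The eigenvalues $s$ of $Q_x^{-1}Q_{g_tx}$ are positive, and $s+1/s>2$ unless $s=1$. Hence $Q_{g_tx}=Q_x$ almost everywhere, and so on all of $\cS$.

\smallskip\noindent\emph{Step 2: $Q$ is constant along $V_\CC$.}
Let $(x,V)\in\cS$. Any nearby unit area point $y=\eta'+i\lambda'$ of $V_\CC$ is reached from $x$ in three small moves: flow until $\omega(\eta',\lambda)=1$, change the real part to $\eta'$, and change the imaginary part to $\lambda'$. The last two moves follow plaques of our two rulings, so $(y,V)\in\cS$. As $Q$ is unchanged by scaling, $Q_{g_ty}=Q_y$ for all $y$ in a ball $U$ about $x$ in $V_\CC$.

Differentiating this identity, we see that the continuous function
\[(x,V,w)\mapsto\tr\big((Q_x^{-1}\partial_wQ_x)^2\big),\qquad (x,V)\in\cS,\ w\in V_\CC,\]
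is invariant under the derivative of $g_t$. It is quadratic in $w$ and vanishes only when $\partial_wQ_x=0$. By recurrence and Theorem \ref{thm:gap}, at almost every point it vanishes on $i(V\cap\eta^\perp)$ and on $V\cap\lambda^\perp$. These spaces, together with the directions of the flow and of scaling, span $V_\CC$. So the derivative of $Q$ along $V_\CC$ vanishes almost everywhere, and hence on $\cS$. Therefore $Q$ is constant on $U$.

\smallskip\noindent\emph{Step 3: the contradiction.}
Fix a Lagrangian $L\subset V$ and use the coordinates of \S\ref{subsec:matrix}. Choose $a_0\ne0$ in $H/L$ that is $Y_x$-orthogonal to $V/L$. For $y\in U$,
\[Y_y(a_0)\ge Q_y([a_0])=Q_x([a_0])=Y_x(a_0).\]
The left side is harmonic in $y$, so equality holds throughout $U$ by the minimum principle. This means that $a_0$ is $Y_y$-orthogonal to $V/L$ for every $y\in U$. For $a\in V/L$, the holomorphic function $y\mapsto a_0\cdot\Pi_ya$ is then real, hence constant. By linearity it is also constant for $a\in(V/L)_\CC$, and in particular for $a=a(x)$.

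Now take $y=x+v$ with $v\in L$ small, so that $a(y)=a(x)$. By \eqref{eqn:taut},
\[a_0\cdot b(v)=a_0\cdot(\Pi_y-\Pi_x)a(x)=0.\]
But $b$ maps $L$ onto $\RR^n$, so $a_0=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Lemma \ref{lem:erg} it suffices to treat ergodic $\hmu$. In that case we have shown that $\mu$ is ruled by $\lambda^\perp$ and by $i\eta^\perp$. The same is true of $\nu$, which is induced by Lebesgue measure in period coordinates.

In a chart, consider the generator of $g_t$ and the smooth vector fields obtained by projecting constant vectors orthogonally to $\lambda^\perp$ or to $i\eta^\perp$. The latter are tangent to plaques and constant along them, so all of these fields preserve both $\mu$ and $\nu$. They span the tangent space of $\cN^1$. Thus the distribution $d\mu/d\nu$ has zero differential, and since $\cN^1$ is connected, $\mu=\nu$.
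\end{proof}

\section{Equidistribution of twist tori}\label{sec:tori}

It remains to check that Theorem \ref{thm:rigid} applies to twist tori and to deduce Theorem \ref{mainthm}.

\subsection{The flat model}
Consider a hyperbolic pair of pants with cuff lengths $l_1\le l_2\le l_3$. Its orthogeodesic foliation collapses it onto a metric graph, its \textbf{spine}. The spine is a theta graph if $l_3<l_1+l_2$, a dumbbell if $l_3>l_1+l_2$, and a figure eight if $l_3=l_1+l_2$. In each case the edge lengths are linear in the $l_i$.

Let $X$ lie on the twist torus. Join the spines of its pairs of pants by horizontal cylinders of circumferences $\ell_i$ and heights $h_i$, using the twists of $X$. The resulting flat surface has the two foliations that define $\cO(X,\sum h_i\gamma_i)$, so it is that differential; see \cite[\S\S2 and 5]{CF1}.

Each figure eight contributes one double zero, and every other spine contributes two simple zeros. So these surfaces lie in a single stratum component $\cQ$ of the type stated in Theorem \ref{mainthm}. The measure $\nu_0=\cO_*\mu_\gamma(\bfl,\bfh)$ is uniform in the cylinder twists, and
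\begin{equation}\label{eqn:push}
\nu_t:=(g_t)_*\nu_0=\cO_*\mu_\gamma(e^t\bfl,e^{-t}\bfh).
\end{equation}
The horocycle flow translates the twists, so every $\nu_t$ is $u_s$-invariant.

\begin{proposition}\label{prop:avg}
The averages $\frac1R\int_0^R\nu_t\,dt$ converge to $\nu_\cQ$ as $R\to\infty$.
\end{proposition}

\begin{proof}
We first rule out escape of mass. Take $\rho\le\rho_0$ shorter than every edge of the spines. For $t\ge0$, a surface in the support of $\nu_t$ has no horizontal saddle connection shorter than $\rho$. The finitely many other saddle connections shorter than $\rho$ grow without bound under $u_s$, so Theorem \ref{thm:MW} applies on all long enough intervals $[0,s]$. By $u_s$-invariance and Fatou's lemma, $\nu_t$ gives mass at most $C(\epsilon/\rho)^\alpha$ to the surfaces with a saddle connection shorter than $\epsilon$. The complement of that set is compact, so the family $(\nu_t)_{t\ge0}$ is tight.

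Next, lift a finite cover of the flat torus to $\cN^1$. In period coordinates, twisting the $i$th cylinder is translation along a real class $v_i$ dual to the lifts of its core curve. The $v_i$ are independent, as one sees by evaluating them on saddle connections that cross one cylinder each. Their span $L$ is isotropic because the core curves are disjoint, and it contains $\lambda=\sum h_iv_i$. The pair $(\dim H,\dim H_0)$ equals $(6g-6-\nabla,\nabla)$ if $\cQ$ does not consist of squares. If it does, then $\nabla=2g-2$ and the pair is $(4g-3,2g-3)$. In both cases the sum is $6g-6=2\dim L$, so $L$ is Lagrangian.

The law $\widehat\nu_0$ of $(x,L)$, for $x$ uniform on the lifted torus, is therefore ruled by Lagrangians containing $\Im x$. The averages $\frac1R\int_0^R(g_t)_*\widehat\nu_0\,dt$ are tight, because the cover is finite and $\Gr$ has compact fibers. Every limit is a $g_t$-invariant ruled probability measure on the closed set of such pairs $(x,L)$. By Theorem \ref{thm:rigid}, it projects to $\nu_\cQ$.
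\end{proof}

\subsection{Proof of the main theorem}\label{subsec:mainproof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $f$ be continuous and compactly supported on the unit area locus of $\cQ$. For $K>0$, consider the bounded continuous function
\[f_K=\Big|\frac1K\int_0^Kf\circ u_s\,ds-\nu_\cQ(f)\Big|.\]
Since $\nu_t$ is $u_s$-invariant, $|\nu_t(f)-\nu_\cQ(f)|\le\nu_t(f_K)$. By Proposition \ref{prop:avg},
\[\limsup_{R\to\infty}\frac1R\int_0^R|\nu_t(f)-\nu_\cQ(f)|\,dt\le\nu_\cQ(f_K).\]
The right side tends to $0$ as $K\to\infty$, by ergodicity of the horocycle flow.

Take a sequence $f^{(j)}$ that is uniformly dense among such functions bounded by $1$. Then the Ces\`aro means of $\sum_j2^{-j}|\nu_t(f^{(j)})-\nu_\cQ(f^{(j)})|$ tend to $0$. By the Koopman--von Neumann lemma, the sum itself tends to $0$ off a set $Z$ of zero density. That is, $\nu_t\to\nu_\cQ$ as $t\to\infty$ outside $Z$.

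Differentials with a horizontal saddle connection lie in countably many real hyperplanes in period coordinates, so they are $\nu_\cQ$-null. Theorem \ref{thm:O}(2) and \eqref{eqn:push} now give
\[\mu_\gamma(e^t\bfl,e^{-t}\bfh)=\cO^*\nu_t\longrightarrow\cO^*\nu_\cQ\qquad(t\to\infty,\ t\notin Z).\]

By Theorem \ref{thm:O}(1), the limit is earthquake invariant. If $\nabla=0$, then $\cQ$ is the principal stratum and the limit is $\mu_{\Mirz}/b_g$. If $\nabla>0$, then the limit and $\mu_{\Mirz}$ are carried by the preimages under $\cO$ of disjoint strata, so they are mutually singular. Finally, $\bfl=(1,\dots,1)$ has $\nabla=0$, and projecting to $\M_g$ gives the assertion about Mirzakhani's conjecture.
\end{proof}

\begin{remark}
The proof identifies $\cQ$ as the component containing the flat torus. It consists of squares exactly when the horizontal foliation is orientable, that is, when every spine is a figure eight and the spines can be oriented compatibly across the cylinders. The strata in question are connected \cite{KZ,Lanneau}, so this also recovers the detailed form of the theorem given in \cite[Theorem 5.6]{CF3}.
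\end{remark}

\begin{thebibliography}{EMM15}

\bibitem[AR20]{AR} A.~Arroyo-Rabasa, \emph{An elementary approach to the dimension of measures satisfying a first-order linear PDE constraint}, Proc. Amer. Math. Soc. \textbf{148} (2020).

\bibitem[AEM17]{AEM} A.~Avila, A.~Eskin, and M.~M\"oller, \emph{Symplectic and isometric $\mathrm{SL}(2,\RR)$-invariant subbundles of the Hodge bundle}, J. Reine Angew. Math. \textbf{732} (2017).

\bibitem[AGY06]{AGY} A.~Avila, S.~Gou\"ezel, and J.-C.~Yoccoz, \emph{Exponential mixing for the Teichm\"uller flow}, Publ. Math. IH\'ES \textbf{104} (2006).

\bibitem[BBS97]{BBS} G.~Bouchitt\'e, G.~Buttazzo, and P.~Seppecher, \emph{Energies with respect to a measure and applications to low dimensional structures}, Calc. Var. Partial Differential Equations \textbf{5} (1997).

\bibitem[CF24a]{CF1} A.~Calderon and J.~Farre, \emph{Shear-shape cocycles for measured laminations and ergodic theory of the earthquake flow}, Geom. Topol. \textbf{28} (2024).

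\bibitem[CF24b]{CF2} A.~Calderon and J.~Farre, \emph{Continuity of the orthogeodesic foliation and ergodic theory of the earthquake flow}, arXiv:2401.12299.

\bibitem[CF24c]{CF3} A.~Calderon and J.~Farre, \emph{On Mirzakhani's twist torus conjecture}, arXiv:2405.12106.

\bibitem[CK25]{CK} J.~Chaika and O.~Khalil, \emph{Veech surfaces and expanding twist tori on moduli spaces of abelian differentials}, arXiv:2507.09775.

\bibitem[DR16]{DR} G.~De~Philippis and F.~Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. \textbf{184} (2016).

\bibitem[EM18]{EM} A.~Eskin and M.~Mirzakhani, \emph{Invariant and stationary measures for the $\mathrm{SL}(2,\RR)$ action on moduli space}, Publ. Math. IH\'ES \textbf{127} (2018), 95--324.

\bibitem[EMM15]{EMM} A.~Eskin, M.~Mirzakhani, and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\RR)$ action on moduli space}, Ann. of Math. \textbf{182} (2015), 673--721.

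\bibitem[For02]{F1} G.~Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. \textbf{155} (2002).

\bibitem[For11]{F2} G.~Forni, \emph{A geometric criterion for the nonuniform hyperbolicity of the Kontsevich--Zorich cocycle}, with an appendix by C.~Matheus, J. Mod. Dyn. \textbf{5} (2011).

\bibitem[For21]{F3} G.~Forni, \emph{Limits of geodesic push-forwards of horocycle invariant measures}, Ergodic Theory Dynam. Systems \textbf{41} (2021).

\bibitem[FM99]{FM} I.~Fragal\`a and C.~Mantegazza, \emph{On some notions of tangent space to a measure}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{129} (1999).

\bibitem[KZ03]{KZ} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003).

\bibitem[Lan08]{Lanneau} E.~Lanneau, \emph{Connected components of the strata of the moduli spaces of quadratic differentials}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008).

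\bibitem[LS82]{LS} F.~Ledrappier and J.-M.~Strelcyn, \emph{A proof of the estimation from below in Pesin's entropy formula}, Ergodic Theory Dynam. Systems \textbf{2} (1982).

\bibitem[LY85]{LY} F.~Ledrappier and L.-S.~Young, \emph{The metric entropy of diffeomorphisms, I and II}, Ann. of Math. \textbf{122} (1985).

\bibitem[MT94]{MT} G.~Margulis and G.~Tomanov, \emph{Invariant measures for actions of unipotent groups over local fields on homogeneous spaces}, Invent. Math. \textbf{116} (1994).

\bibitem[Mas82]{Masur} H.~Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. \textbf{115} (1982).

\bibitem[MW02]{MW} Y.~Minsky and B.~Weiss, \emph{Nondivergence of horocyclic flows on moduli space}, J. Reine Angew. Math. \textbf{552} (2002).

\bibitem[Mir08]{Mirz} M.~Mirzakhani, \emph{Ergodic theory of the earthquake flow}, Int. Math. Res. Not. (2008).

\bibitem[Sol26]{Solan} O.~N.~Solan, \emph{On Forni's conjecture for horocycle invariant measures}, arXiv:2612.43621.

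\bibitem[Vee86]{Veech} W.~Veech, \emph{The Teichm\"uller geodesic flow}, Ann. of Math. \textbf{124} (1986).

\bibitem[Wri15]{Wcyl} A.~Wright, \emph{Cylinder deformations in orbit closures of translation surfaces}, Geom. Topol. \textbf{19} (2015).

\bibitem[Wri20]{Wtour} A.~Wright, \emph{A tour through Mirzakhani's work on moduli spaces of Riemann surfaces}, Bull. Amer. Math. Soc. \textbf{57} (2020).

\end{thebibliography}

\end{document}
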